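\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Almost sure scattering for the Sobolev critical Klein--Gordon equations above the regularity $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the defocusing Klein--Gordon equations with Sobolev critical power in dimensions $d=4,5,6$, with data randomized on unit cubes in space and in frequency. We prove almost sure scattering in $H^s\times H^{s-1}$ for every $s>\frac12$. The ranges obtained by Chen and Wang were $s>\frac{11}{12}$ for $d=4$ and $s>\frac{15}{16}$ for $d=5$. Our theorem allows an arbitrary finite energy perturbation of the data, and bounds the energy of the nonlinear part linearly by its initial value. We show that this statement is false for $s<\frac12$. We also show that scattering itself can fail for $s<\frac{d-2}{d+2}$, which equals $\frac12$ when $d=6$.
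\end{abstract}

\section{Introduction}
Let $d\in\{4,5,6\}$, $p=\frac{d+2}{d-2}\in[2,3]$ and $G(u)=|u|^{p-1}u$. This paper concerns real solutions of
\begin{equation}\label{kg}
u_{tt}-\Delta u+u+G(u)=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
with data in $\cH^s:=H^s\times H^{s-1}$. We write $u[t]=(u(t),u_t(t))$. For data in $\cH^1$ the energy
\[
E(u[t])=\int_{\R^d}\frac12u_t^2+\frac12|\nabla u|^2+\frac12u^2+\frac{|u|^{p+1}}{p+1}\,dx
\]
is conserved, and the long time behavior is known. Let $K(t)$ be the linear Klein--Gordon flow on pairs, and let $S(I)=L^p_t(I,L^{2p}_x)$.

\begin{thm}[Nakanishi \cite{N}]\label{nak}
For any $u[0]\in\cH^1$, equation \eqref{kg} has a unique global solution with $u[\cdot]\in C(\R,\cH^1)$ and $u\in S(\R)$. It scatters in $\cH^1$, and $\|u\|_{S(\R)}\le C(E(u[0]))$ for a nondecreasing function $C$.
\end{thm}

\begin{rem}
The global bound in \cite[Proposition 5.1]{N} holds for all $d\geq3$ and is stated in Besov type norms. One more application of the Strichartz estimates gives the bound in $S(\R)$. For $d=6$ this uses the $L^2_t$ estimate of Keel--Tao \cite{KT}.
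\end{rem}

For $s<1$ the problem is supercritical and norm inflation occurs \cite{CCT}. Since the work of Bourgain \cite{Bo} and Burq--Tzvetkov \cite{BT}, such problems have been studied with random data. For the energy critical wave equation in $d=4,5$, Pocovnicu \cite{P} proved almost sure global existence. Almost sure scattering was first obtained for randomized radial data, by Dodson--L\"uhrmann--Mendelson \cite{DLM1,DLM2} in $d=4$ and by Bringmann \cite{B1} in $d=3$. Bringmann \cite{B2} removed the symmetry in $d=4$ for $s>\frac{11}{12}$, using a randomization in both space and frequency. Spitz \cite{Sp} reached $s>\frac56$ by randomizing the angular variable as well.

The closest work to ours is that of Chen--Wang \cite{CW}. They adapted the bush argument and the induction on scales of \cite{B2} to \eqref{kg}, and proved almost sure scattering for $s>\frac{11}{12}$ when $d=4$ and $s>\frac{15}{16}$ when $d=5$.

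\subsection{Randomization procedure}
We use the randomization of \cite{CW}. Fix $\varphi\in C_0^\infty([-1,1]^d)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac14,\frac14]^d$, such that the translates $\varphi_k=\varphi(\cdot-k)$, $k\in\Z^d$, sum to $1$. Let $P_k$ be the Fourier multiplier with symbol $\varphi_k$. Let $X_k,Y_l$ $(k,l\in\Z^d)$ be independent, real, mean zero and uniformly sub-Gaussian random variables. For real $(f,g)\in\cH^s$ put
\begin{equation}\label{rand}
f^\omega=\re\sum_{k,l}X_kY_l\,P_k(\varphi_lf),\qquad g^\omega=\re\sum_{k,l}X_kY_l\,P_k(\varphi_lg).
\end{equation}
The real part is taken to keep the data real. The series converge in $L^2(\Omega,\cH^s)$. Applying Khinchin's inequality in $k$ and then in $l$, we have
\begin{equation}\label{khin}
\Big\|\sum_{k,l}X_kY_l\,b_{k,l}\Big\|_{L^q(\Omega)}\lesssim_q\|b\|_{\ell^2},\qquad 2\le q<\infty .
\end{equation}

\subsection{Main results}
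Let $F$ be the free wave with $F[t]=K(t)(f^\omega,g^\omega)$. We consider \eqref{kg} with the data
\begin{equation}\label{data}
u[0]=(f^\omega,g^\omega)+(v_0,v_1),\qquad (v_0,v_1)\in\cH^1\ \text{real}.
\end{equation}
By a solution on an interval $I$ we mean a function $u=F+v$ with $v[\cdot]\in C(I,\cH^1)$ and $v\in S_{loc}(I)$, which satisfies the Duhamel formula.

\begin{thm}\label{main}
Let $d\in\{4,5,6\}$, $s>\frac12$, and let $(f,g)\in\cH^s$ be real. For almost every $\omega$ there is $C(\omega)<\infty$ with the following property. For every $(v_0,v_1)\in\cH^1$, the problem \eqref{kg}, \eqref{data} has a unique global solution $u=F+v$. It satisfies $u\in S(\R)$ and
\begin{equation}\label{linb}
\sup_{t\in\R}E(v[t])\le C(\omega)\big(1+E(v_0,v_1)\big).
\end{equation}
Moreover, there are $(u_0^\pm,u_1^\pm)\in\cH^1$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\big\|u[t]-K(t)(f^\omega,g^\omega)-K(t)(u_0^\pm,u_1^\pm)\big\|_{\cH^1}=0.
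\end{equation}
\end{thm}

Taking $(v_0,v_1)=0$ gives the main theorem of \cite{CW} in the range $s>\frac12$. The proof uses the random variables only through \eqref{khin}, so it also covers the randomization of \cite{B2}. The next theorem shows that the exponent $\frac12$ in Theorem \ref{main} cannot be lowered, in any of the three dimensions.

\begin{thm}\label{sharp}
Assume also that $\inf_k\EE X_k^2>0$ and $\inf_l\EE Y_l^2>0$. Let $d\in\{4,5,6\}$ and $0<s<\frac12$. There is a real $(f,0)\in\cH^s$ for which the following holds almost surely.
\begin{itemize}
\item[(a)] There is no constant $C(\omega)$ such that every $(v_0,v_1)\in\cH^1$ gives a global solution obeying \eqref{linb}.
\item[(b)] If $s<\frac{d-2}{d+2}$, then no $(v_0,v_1)\in\cH^1$ gives a solution on $[0,\infty)$ with $\sup_{t\geq0}\|v[t]\|_{\cH^1}<\infty$. In particular \eqref{scat} fails, even for $(v_0,v_1)=0$.
\end{itemize}
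\end{thm}

\begin{rem}
For $d=6$, the two theorems determine the range of almost sure scattering except for the point $s=\frac12$. For $d=4,5$ they do so for scattering together with \eqref{linb}. We do not decide whether \eqref{scat} alone holds for large data when $\frac{d-2}{d+2}\le s\le\frac12$. It does hold in that range for small data: by Lemma \ref{major}(i) and Proposition \ref{local}, the solution with data $\lambda(f^\omega,g^\omega)$ scatters if $|\lambda|\le\lambda(\omega)$.
\end{rem}

As in \cite{P,DLM1,CW}, Theorem \ref{main} reduces to a bound for $E(v[t])$, and the main term to control is $\|F|v|^{p-1}\|_{L^1_tL^2_x}$. The papers \cite{B2,CW} group the wave packets of $F$ into bushes, and use the energy flux on one light cone for each bush. We instead dominate $F^2$ by a deterministic sum of squared wave packets, and apply the flux estimate to each term separately. A packet of frequency $N$ stays within distance $O(1)$ of a null hyperplane up to time $N$. So $\iint F^2|v|^{2(p-1)}$ is controlled by the energy, and the only loss is a factor $N^{1/2}$ from the Cauchy--Schwarz inequality in time. Integrating the flux against the square of the free wave is the idea of Bringmann's interaction flux estimate for radial waves \cite{B1}. Here the square function takes the place of the radial symmetry.

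Theorem \ref{sharp} is based on a single wave packet, which is also the model example in \cite{B2}. For part (a) we focus a low frequency wave along the path of the packet, and show that the loss $N^{1/2}$ corresponds to a real growth of the energy. To control the nonlinear solution we use a Morawetz estimate in the transversal variables. An estimate of this kind was used in \cite{DLMM} to exclude traveling waves.

Section 2 contains the estimates for $F$, and Section 3 the deterministic theory for $v$. Theorem \ref{main} is proved in Section 4 and Theorem \ref{sharp} in Section 5.

\vspace{5pt}
\textbf{Notation.} We put $\jb{x}=(1+|x|^2)^{1/2}$, $\cL=\partial_t^2-\Delta+1$ and $x=(x_1,x')$. The letters $N,L$ denote dyadic numbers $\geq1$. Since $2\le p\le 3$, we have
\begin{equation}\label{pw}
|v|^{2(p-1)}\le v^2+|v|^{p+1},\qquad |G(v+b)-G(v)|\lesssim |b||v|^{p-1}+|b|^p .
\end{equation}

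\section{Linear estimates and probabilistic inequalities}
\subsection{Pointwise bounds for wave packets}
For $k\in\Z^d$ define $\beta_k=k/\jb{k}$, $\tau_k=\tau_k(t)=1+|t|/\jb{k}$ and
\[
W_k^\pm(t,x)=\tau_k^{-\frac{d-1}2}\Big\langle\frac{x\pm t\beta_k}{\tau_k}\Big\rangle^{-d}.
\]
The first lemma adds spatial localization to the refined decay estimate of \cite{B2,CW}.

\begin{lem}\label{kernel}
There is $n=n(d)$ such that, for every smooth $b$ supported in $k+[-1,1]^d$,
\[
\Big|\int e^{ix\cdot\xi\pm it\jb{\xi}}b(\xi)\,d\xi\Big|\lesssim\|b\|_{C^n}W^\pm_k(t,x).
\]
\end{lem}
\begin{proof}
Let $\|b\|_{C^n}=1$, $\xi=k+\eta$ and $y=x\pm t\beta_k$. Up to a constant, the phase is $y\cdot\eta\pm tr_k(\eta)$, where $r_k(\eta)=\jb{k+\eta}-\jb{k}-\beta_k\cdot\eta$. On bounded sets, every derivative of $r_k$ is $O(\jb{k}^{-1})$. If $|y|\geq C\tau_k$ with $C$ large, integration by parts gives the bound $|y|^{-2d}\lesssim W_k^\pm$.

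If $|y|\le C\tau_k$, we need the bound $\tau_k^{-(d-1)/2}$. It is trivial for $|t|\le\jb{k}$. Otherwise take a hyperplane orthogonal to $k$. For a unit vector $e$ in it we have $\xi\cdot e=\eta\cdot e$, and so
\[
(e\cdot\nabla)^2r_k=\jb{\xi}^{-1}\Big(1-\frac{(\xi\cdot e)^2}{\jb{\xi}^2}\Big)\geq\jb{\xi}^{-1}\jb{\eta}^{-2}\gtrsim\jb{k}^{-1}.
\]
Stationary phase in these $d-1$ variables, with large parameter $|t|/\jb{k}$, gives the bound.
\end{proof}

Let $F_{k,l}$ be the free wave with data $(P_k(\varphi_lf),P_k(\varphi_lg))$, so that $F=\re\sum X_kY_lF_{k,l}$.

\begin{lem}\label{packet}
There are numbers $c_{k,l}\geq0$ with $\sum_{k,l}\jb{k}^{2s}c_{k,l}^2\lesssim\|(f,g)\|_{\cH^s}^2$ such that
\[
|F_{k,l}(t,x)|+\jb{k}^{-1}|\nabla F_{k,l}(t,x)|\lesssim c_{k,l}\sum_\pm W_k^\pm(t,x-l).
\]
\end{lem}
\begin{proof}
Put $f_l=\varphi f(\cdot+l)$, $g_l=\varphi g(\cdot+l)$ and
\[
c_{k,l}=\|\hat f_l\|_{H^{n+d}(k+[-1,1]^d)}+\jb{k}^{-1}\|\hat g_l\|_{H^{n+d}(k+[-1,1]^d)}.
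\]
The pointwise bound follows from Lemma \ref{kernel} and the Sobolev embedding on a cube. By Plancherel's identity,
\[
\sum_k\jb{k}^{2s}c_{k,l}^2\lesssim\sum_{|\alpha|\le n+d}\|x^\alpha f_l\|_{H^s}^2+\|x^\alpha g_l\|_{H^{s-1}}^2 .
\]
To sum in $l$ we use $\sum_l\|\chi(\cdot-l)f\|_{H^r}^2\lesssim\|f\|_{H^r}^2$ for $\chi\in C_0^\infty$. This holds for integers $r\geq0$ by the Leibniz rule, for negative integers by duality, and for all real $r$ by interpolation.
\end{proof}

\subsection{Probabilistic estimates}
Define the deterministic functions $\Sigma_N\geq0$ by
\[
\Sigma_N(t,x)^2=\sum_{N\le\jb{k}<2N}\ \sum_{l,\pm}c_{k,l}^2\,W_k^\pm(t,x-l)^2 .
\]

\begin{lem}\label{major}
Let $(f,g)\in\cH^s$ with $s\geq\frac1p$, and let $\eps>0$. Almost surely:
\begin{itemize}
\item[(i)] $F\in S(\R)$;
\item[(ii)] there is a nonnegative $R\in L^1(\R)$ such that, almost everywhere,
\[
|F(t,x)|\le R(t)+C\sum_N(N\jb{t})^\eps\,\Sigma_N(t,x).
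\]
\end{itemize}
\end{lem}
\begin{proof}
(i) We have $\|W_k^\pm(t)\|_{L^{2p}}^p\sim\tau_k^{-\frac{3d-2}{2(d-2)}}$, and the exponent $\frac{3d-2}{2(d-2)}$ exceeds $1$. Hence $\|W_k^\pm\|_{S(\R)}\lesssim\jb{k}^{1/p}$. Since $p\geq2$, Minkowski's inequality and \eqref{khin} give
\[
\|F\|_{L^{2p}(\Omega,S(\R))}\lesssim\Big(\sum_{k,l}\|F_{k,l}\|_{S(\R)}^2\Big)^{1/2}\lesssim\|(f,g)\|_{\cH^{1/p}}.
\]

(ii) Let $F_N$ be the part of $F$ with $N\le\jb{k}<2N$. For $j\in\Z^d$ put $Q_j=j+[0,1]^d$ and $m_{N,j}(t)=\sup_{Q_j}|F_N(t,\cdot)|$. Since $\tau_k\geq1$, we have $\Sigma_N(t,x)\sim\Sigma_N(t,j)$ on $Q_j$. For $q>d$, the Sobolev inequality on cubes of side $1/N$ gives
\[
m_{N,j}(t)^q\lesssim N^d\int_{Q_j}|F_N|^q+N^{-q}|\nabla F_N|^q\,dx .
\]
By \eqref{khin} and Lemma \ref{packet}, it follows that $\EE\, m_{N,j}(t)^q\lesssim_qN^d\Sigma_N(t,j)^q$.

Put $\lambda=(N\jb{t})^\eps$. Let $R_N(t)$ be the supremum of those $m_{N,j}(t)$ which exceed $\lambda\Sigma_N(t,j)$, with $R_N(t)=0$ if there are none. Then $|F_N|\le C\lambda\Sigma_N+R_N$. We may assume $\Sigma_N>0$, since otherwise $F_N=0$. Using $\sum_jW_k^\pm(t,j-l)^2\lesssim\tau_k\lesssim\jb{t}$, we get
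\[
\EE R_N(t)^2\le\sum_j\big(\lambda\Sigma_N(t,j)\big)^{2-q}\,\EE\, m_{N,j}(t)^q\lesssim N^d\lambda^{2-q}\jb{t}\,\|(f,g)\|_{\cH^s}^2 .
\]
Choose $q$ with $\eps(q-2)\geq d+5$. Then $\EE R_N(t)\lesssim N^{-2}\jb{t}^{-2}$, so $R=\sum_NR_N$ belongs to $L^1(\R)$ almost surely.
\end{proof}

\section{Deterministic perturbation equations}
In this section $F$ is a given real function, and we study
\begin{equation}\label{pert}
\cL v+G(v+F)=0,\qquad v[0]=(v_0,v_1)\in\cH^1 .
\end{equation}

\subsection{Local existence and conditional scattering}
The next proposition is contained in \cite[Propositions 3.1 and 3.3]{CW} for $d=4,5$. We recall the argument, which also applies to $d=6$.

\begin{pro}\label{local}
Let $F\in S(\R)$. Then \eqref{pert} has a unique maximal solution with $v[\cdot]\in C(I^*,\cH^1)$ and $v\in S_{loc}(I^*)$. Suppose that $\sup_{I^*}E(v[t])<\infty$, or that $(v_0,v_1)=0$ and $\|F\|_{S(\R)}$ is small. Then $I^*=\R$, $v\in S(\R)$, and $v$ scatters in $\cH^1$.
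\end{pro}
\begin{proof}
On any interval containing $t_0$, the Strichartz and H\"older inequalities give
\begin{gather*}
\|z\|_{S}+\|z[\cdot]\|_{L^\infty\cH^1}\lesssim\|z[t_0]\|_{\cH^1}+\|\cL z\|_{L^1L^2},\\
\|G(y)-G(z)\|_{L^1L^2}\lesssim(\|y\|_S+\|z\|_S)^{p-1}\|y-z\|_S .
\end{gather*}
A contraction in $S$ gives local existence, uniqueness and the assertion for small $F$. It also shows that $\|v\|_{S(I^*)}<\infty$ implies global existence and scattering.

Suppose that $E(v[t])\le A$ on $I^*$. Let $J=[t_0,t']\subset I^*$ satisfy $\|F\|_{S(J)}\le\eta$, and let $U$ solve \eqref{kg} with $U[t_0]=v[t_0]$. By Theorem \ref{nak}, $J$ splits into $O_A(1)$ intervals $[t_i,t_{i+1}]$ on which $\|U\|_S\le\delta$, where $\delta$ is a small absolute constant. On each of them $z=v-U$ satisfies
\[
\|z\|_S+\|z[\cdot]\|_{L^\infty\cH^1}\lesssim\|z[t_i]\|_{\cH^1}+(\delta+\eta+\|z\|_S)^{p-1}(\eta+\|z\|_S).
\]
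If $\eta=\eta(A)$ is small, continuity and induction on $i$ give $\|z\|_{S(J)}\lesssim_A\eta$. Thus $\|v\|_{S(J)}\lesssim_A1$. Finitely many intervals with $\|F\|_S\le\eta$ cover $\R$, so $\|v\|_{S(I^*)}<\infty$.
\end{proof}

\subsection{Flux through hyperplanes}
\begin{lem}\label{flux}
Let $I$ be a compact interval, $v[\cdot]\in C(I,\cH^1)$ and $v\in S(I)$. Suppose that $\cL v+G(v)=-h$ with $H:=\|h\|_{L^1(I,L^2)}<\infty$, and put $\cE=\sup_IE(v[t])$. Then
\begin{equation}\label{en}
\cE\le2E(v[t_0])+2H^2\qquad\text{for every }t_0\in I.
\end{equation}
Moreover, if $|\beta|\le1$ and $0\le b\in L^1(\R)\cap L^\infty(\R)$, then
\begin{equation}\label{fl}
\int_I\int_{\R^d}b(t+\beta\cdot x)\big(v^2+|v|^{p+1}\big)\,dx\,dt\lesssim\|b\|_{L^1}\big(\cE+H\cE^{1/2}\big).
\end{equation}
\end{lem}
\begin{proof}
The energy density $e$ of $v$ satisfies $\partial_te=\nabla\cdot(v_t\nabla v)-hv_t$ in distributions. This follows by mollification, since $G(v)$ and $h$ lie in $L^1L^2$. Hence $\cE\le E(v[t_0])+H(2\cE)^{1/2}$, which gives \eqref{en}.

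Let $\chi(r)=\int_r^\infty b$. With $\chi$ and $b$ evaluated at $t+\beta\cdot x$,
\[
\frac{d}{dt}\int\chi e\,dx=-\int b\,(e-v_t\,\beta\cdot\nabla v)\,dx-\int\chi hv_t\,dx .
\]
We have $e-v_t\,\beta\cdot\nabla v\geq\frac12v^2+\frac1{p+1}|v|^{p+1}$ and $0\le\chi\le\|b\|_{L^1}$. Integration over $I$ gives \eqref{fl}.
\end{proof}

\subsection{Uniform energy bound}
\begin{pro}\label{apriori}
Suppose that $F\in S(\R)$ and $|F(t,x)|\le R(t)+\sum_\nu D_\nu(t,x)$, where $R\in L^1(\R)$ and the countably many functions $D_\nu\geq0$ satisfy:
\begin{itemize}
\item[(i)] $D_\nu$ vanishes for $t$ outside a bounded set $I_\nu\subset\R$;
\item[(ii)] $D_\nu(t,x)^2\le\sum_ib_{\nu,i}(t+\beta_{\nu,i}\cdot x)$, with $|\beta_{\nu,i}|\le1$, $0\le b_{\nu,i}\in L^\infty$ and $\sum_i\|b_{\nu,i}\|_{L^1}\le m_\nu^2$;
\item[(iii)] $\sum_\nu m_\nu|I_\nu|^{1/2}<\infty$.
\end{itemize}
Then there is $C_F$ such that every solution of \eqref{pert} obeys $\sup_{I^*}E(v[t])\le C_F(1+E(v_0,v_1))$.
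\end{pro}
\begin{proof}
For an interval $I$ put
\[
\kappa(I)=\|R\|_{L^1(I)}+\sum_\nu m_\nu|I\cap I_\nu|^{1/2}.
\]
Let $I\subset I^*$ be compact, $t_0\in I$ and $E_0=E(v[t_0])$. We apply Lemma \ref{flux} with $h=G(v+F)-G(v)$. Here $H<\infty$ because $v,F\in S(I)$. By \eqref{en}, $\cE+H\cE^{1/2}\lesssim E_0+H^2$. By \eqref{pw}, (ii) and \eqref{fl},
\[
\int_I\int D_\nu^2|v|^{2(p-1)}\,dx\,dt\lesssim m_\nu^2(E_0+H^2).
\]
Also $\||v(t)|^{p-1}\|_{L^2}^2\lesssim E_0+H^2$ on $I$. The Cauchy--Schwarz inequality on $I\cap I_\nu$ and \eqref{pw} now give
\[
H\le C\kappa(I)\big(E_0^{1/2}+H\big)+C\|F\|_{S(\R)}^p .
\]
If $C\kappa(I)\le\frac12$, then $H\le E_0^{1/2}+2C\|F\|^p_{S(\R)}$. By \eqref{en},
\begin{equation}\label{step}
\sup_IE(v[t])\le6E(v[t_0])+C'\|F\|_{S(\R)}^{2p}.
\end{equation}

By (iii), all but finitely many $\nu$ contribute a total of at most $\frac1{4C}$ to $\kappa(I)$, for every $I$. The remaining terms are small if $I$ is short, or if $I$ is far from the origin. So $\R$ is a finite union of intervals with $C\kappa\le\frac12$, chosen independently of $v$. Iterating \eqref{step} over these intervals proves the proposition.
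\end{proof}

\section{Almost sure scattering}
\begin{proof}[Proof of Theorem \ref{main}]
Choose $0<\eps<\frac12$ with $2\eps<s-\frac12$. Since $s>\frac12\geq\frac1p$, we may fix $\omega$ for which Lemma \ref{major} holds. We check the hypotheses of Proposition \ref{apriori} with $\nu=(N,L)$ and
\[
I_\nu=\{t:L\le\jb{t}<2L\},\qquad D_\nu=C(NL)^\eps\,\Sigma_N\mathbf 1_{I_\nu}(t).
\]

Let $t\in I_\nu$ and $N\le\jb{k}<2N$. Then $\tau_k(t)\sim\tau:=1+L/N$. Since $1-|\beta_k|^2=\jb{k}^{-2}$,
\[
t\pm\beta_k\cdot(x-l)=\pm\beta_k\cdot(x-l\pm t\beta_k)+t\jb{k}^{-2},
\]
and the last term is $O(\tau)$. Therefore
\[
W_k^\pm(t,x-l)^2\lesssim\tau^{1-d}\Big\langle\frac{t\pm\beta_k\cdot(x-l)}{\tau}\Big\rangle^{-2}.
\]
The right side has the form $b(t\pm\beta_k\cdot x)$ with $\|b\|_{L^1}\lesssim\tau^{2-d}\le\tau^{-2}$. Summing against $c_{k,l}^2$ and using Lemma \ref{packet}, we obtain (ii) with
\[
m_\nu=C(NL)^\eps N^{-s}(1+L/N)^{-1}\|(f,g)\|_{\cH^s}.
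\]
Finally,
\[
\sum_\nu m_\nu|I_\nu|^{1/2}\lesssim\sum_NN^{\eps-s}\sum_L\frac{L^{\frac12+\eps}}{1+L/N}\lesssim\sum_NN^{\frac12+2\eps-s}<\infty .
\]
So Proposition \ref{apriori} gives \eqref{linb} on the maximal interval, for all $(v_0,v_1)\in\cH^1$ at once. By Proposition \ref{local}, $v$ is global, belongs to $S(\R)$ and scatters. Since $F\in S(\R)$, the function $u=F+v$ has all the stated properties.
\end{proof}

\section{Optimality of the regularity}
\subsection{Construction of the data}
Fix $\sigma\in(s,\frac12)$, and take $\sigma<\frac1p$ if $s<\frac1p$. Let $N_1=2$, $N_{j+1}=2^{N_j}$ and $l_j=je_2$. Choose a real $\phi\in C_0^\infty((-\frac14,\frac14)^d)$ with $\phi(0)=1$, and put
\[
f=\sum_{j\geq1}N_j^{-\sigma}\phi(x-l_j)\cos(N_jx_1)\in H^s,\qquad g=0 .
\]
The function $\varphi_lf$ is the $j$-th summand if $l=l_j$, and vanishes for all other $l$. Hence
\begin{gather*}
f^\omega=\sum_jN_j^{-\sigma}\re\big(e^{iN_jx_1}\psi_j(x-l_j)\big),\\
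\psi_j=\frac12Y_{l_j}\sum_{m\in\Z^d}\big(X_{m+N_je_1}P_m\phi+X_{m-N_je_1}\overline{P_m\phi}\big).
\end{gather*}
Let $\|\cdot\|_*$ be a fixed Schwartz norm of sufficiently high order.

\begin{lem}\label{good}
There is $M$ such that almost surely $\sup_jj^{-2}\|\psi_j\|_*<\infty$, and for infinitely many $j$
\begin{equation}\label{goodj}
\|\psi_j\|_*\le M,\qquad|\psi_j(0)|\geq M^{-1}.
\end{equation}
\end{lem}
\begin{proof}
The norms $\|P_m\phi\|_*$ decay rapidly in $m$. So each moment of $\|\psi_j\|_*$ is bounded uniformly in $j$, and $\sum j^{-2}\|\psi_j\|_*<\infty$ almost surely.

Let $\tilde\psi_j$ be the part of $\psi_j$ with $|m|<N_j/4$. These functions are independent, and $\sum_j\EE\|\psi_j-\tilde\psi_j\|_*<\infty$. Since $\sum_mP_m\phi(0)=1$, the assumption on the variances gives $\EE|\tilde\psi_j(0)|^2\gtrsim1$ for large $j$. By the Paley--Zygmund and Markov inequalities, there is $M$ such that $\tilde\psi_j$ satisfies \eqref{goodj}, with $M/2$ in place of $M$, with probability bounded below. The second Borel--Cantelli lemma completes the proof.
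\end{proof}

From now on $\omega$ is fixed as in Lemma \ref{good}, and $j\to\infty$ through the indices satisfying \eqref{goodj}. Implicit constants may depend on $\omega$, but not on $j$. We translate so that $l_j=0$, and write
\[
N=N_j,\qquad a=N^{-\sigma},\qquad\psi=\psi_j,\qquad F=F^<+B+Z .
\]
Here $F^<$, $B$ and $Z$ come from the indices $i<j$, $i=j$ and $i>j$ respectively. By Lemma \ref{good} and the growth of $N_i$, for all $t$ we have
\begin{equation}\label{rest}
E(F^<[t])\lesssim(\log N)^8,\qquad\|Z(t)\|_{L^2\cap L^\infty}\lesssim N^{-10},\qquad\|B[t]\|_{\cH^0}\lesssim a .
\end{equation}

Put $r(\xi)=\jb{Ne_1+\xi}-N-\xi_1$ and $\widehat{\psi^\pm}(t,\xi)=e^{\mp itr(\xi)}\hat\psi(\xi)$. Then
\[
B=\frac a2\sum_\pm\re\big(e^{iN(x_1\mp t)}\psi^\pm(t,x\mp te_1)\big).
\]
We have $|\partial^\alpha r|\lesssim_\alpha N^{-1}\jb{\xi}^2$. So for $0\le t\le N$,
\[
|\psi^\pm|+|\nabla\psi^\pm|\lesssim\jb{x}^{-10},\qquad|\psi^\pm-\psi|\lesssim t/N .
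\]
Let $\Gamma=\sum_\pm\jb{x\mp te_1}^{-10}$ and $\rho=\jb{x'}$. Then $\Gamma\lesssim\rho^{-7}$ and $\|\Gamma(t)\|_{L^1\cap L^\infty}\lesssim1$. For $0\le t\le N$,
\begin{equation}\label{beam}
|B|\lesssim a\Gamma,\qquad B=\partial_1B_1+B_2\quad\text{with}\quad|B_1|+|B_2|\lesssim aN^{-1}\Gamma .
\end{equation}

We will work on $[0,T]$, where $T=T_j\to\infty$ and $T/N\to0$. Choose $r_0\in(0,1]$, independent of $j$, such that $|\psi(y)|\geq\frac1{2M}$ for $|y|\le r_0$. Define the tube
\[
\cT=\{(t,x):T/2\le t\le T,\ |x-te_1|\le r_0\},\qquad|\cT|\sim T .
\]
On $\cT$, with $y=x-te_1$, we have $B=\frac a2|\psi(y)|\cos(Ny_1+\arg\psi(y))+o(a)$. The phase has $y_1$-derivative $\sim N$. Hence for each fixed $\gamma>0$ and all large $j$,
\begin{equation}\label{zero}
|\{(t,x)\in\cT:|B|\le\gamma a\}|\le C\gamma T,
\end{equation}
where $C$ does not depend on $\gamma$.

\subsection{Estimates along a wave packet}
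Let $u=F+v$ be a solution on $[0,T]$, and put $w=v+F^<=u-B-Z$. In this subsection we assume that
\begin{equation}\label{hyp}
\sup_{[0,T]}E(w[t])\le\cE,\qquad1\le\cE\le N .
\end{equation}
Double integrals are over $[0,T]\times\R^d$. We have $\cL w=-G(u)=-G(w)-h$, where $h=h_B+h_Z$ with $h_B=G(w+B)-G(w)$ and $h_Z=G(u)-G(w+B)$. By \eqref{pw}, \eqref{rest} and \eqref{beam},
\begin{equation}\label{hb}
|h_B|\lesssim a\Gamma|w|^{p-1}+a^p\Gamma,\qquad\|h_Z\|_{L^1L^2}\lesssim N^{-8}.
\end{equation}

\begin{lem}\label{mor}
For large $j$,
\[
\cM:=\iint\rho^{-7}\big(|\nabla_{x'}w|^2+w^2\big)+\rho^{-1}|w|^{p+1}\lesssim\cE+a^{2p}T .
\]
\end{lem}
\begin{proof}
Let $Aw=\nabla\rho\cdot\nabla w+\frac12(\Delta\rho)w$. The Morawetz identity is
\[
-\frac{d}{dt}\int w_tAw=\int\nabla^2\rho(\nabla w,\nabla w)-\frac14(\Delta^2\rho)w^2+\frac1d(\Delta\rho)|w|^{p+1}+hAw .
\]
It holds in our class by mollification, since $G(w),h\in L^1L^2$. We have $\nabla^2\rho(\nabla w,\nabla w)\geq\rho^{-3}|\nabla_{x'}w|^2$, $\Delta\rho\geq\rho^{-1}$ and
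\[
-\Delta^2\rho=(d-2)(d-4)\rho^{-3}+6(d-4)\rho^{-5}+15\rho^{-7}.
\]
Also $|Aw|\lesssim|\nabla_{x'}w|+|w|$. By \eqref{pw},
\begin{equation}\label{gm}
\iint\Gamma\big(|w|^{2(p-1)}+|\nabla_{x'}w|^2+w^2\big)\lesssim\cM .
\end{equation}
Thus \eqref{hb} gives $\cM\lesssim\cE+a\cM+a^p(T\cM)^{1/2}$. Since $\cM<\infty$ and $a\to0$, the lemma follows.
\end{proof}

\begin{lem}\label{test}
For large $j$, we have $\iint(|w|+|B|)^{p-1}B^2\lesssim a\cE^{1/2}$.
\end{lem}
\begin{proof}
Since $\cL B=0$ and $\cL w=-G(u)$,
\[
\iint\big(G(w)+h_B+h_Z\big)B=\Big[\int wB_t-w_tB\,dx\Big]_0^T=O(a\cE^{1/2}).
\]
We have
\[
h_BB=pB^2\int_0^1|w+\theta B|^{p-1}d\theta\gtrsim(|w|+|B|)^{p-1}B^2,
\]
and the term with $h_Z$ is $O(a)$. For the term with $G(w)$, we integrate by parts using \eqref{beam} and apply \eqref{gm}:
\[
\Big|\iint G(w)B\Big|\lesssim\frac aN\iint\Gamma|w|^{p-1}(|\partial_1w|+|w|)\lesssim\frac aN(\cM T\cE)^{1/2}.
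\]
This is $O(a\cE^{1/2})$, because $T\le N$ and $\cM\lesssim N$ by Lemma \ref{mor}.
\end{proof}

\subsection{Failure of scattering}
\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Suppose that $v[\cdot]$ is bounded in $\cH^1$ on $[0,\infty)$. Take $T=N/\log N$. By \eqref{rest}, \eqref{hyp} holds with $\cE\sim(\log N)^8$. By \eqref{zero} with a small fixed $\gamma$, we have $\iint|B|^{p+1}\gtrsim a^{p+1}T$. Lemma \ref{test} then gives $N^{1-p\sigma}\lesssim(\log N)^5$. This is false for large $j$, since $p\sigma<1$.
\end{proof}

\subsection{Growth of the energy}
\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Suppose that such a constant $C(\omega)$ exists. Fix $0<\delta<\sigma/2$ with $2\sigma+3\delta<1$, and put
\[
\eps=N^{-\delta},\qquad\Lambda=\eps^{\frac32-p},\qquad T=\Lambda^2a^{-2}.
\]
Then $\Lambda\geq1$, $a\le\eps^2$, $T=o(N)$ and $\eps^2T\geq N^\sigma$.

\emph{Step 1: a wave focused along the tube.} Fix nonzero, nonnegative functions $\eta\in C_0^\infty((\frac12,1))$ and $\theta\in C_0^\infty(\{|y|<r_0\})$. Define
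\[
\Theta(t,x)=\eta(t/T)\cos t\ \theta(x-te_1),\qquad\Psi(t)=\int_t^T\frac{\sin((t'-t)\jb{\nabla})}{\jb{\nabla}}\Theta(t')\,dt'.
\]
Then $\Theta$ is bounded and supported in $\cT$, $\cL\Psi=\Theta$, and $\Psi[T]=0$.

For $m\geq0$, the function $\jb{\nabla}^{-1}\sin(m\jb{\nabla})\theta$ is supported in $\{|y|\le m+1\}$, and is $O(\jb{m}^{-d/2})=O(\jb{m}^{-2})$ by the dispersive estimate. So only times $t'$ with $2(t'-t)+1\geq|x-te_1|$ contribute to $\Psi(t,x)$. For $0\le t\le T$ this gives
\begin{equation}\label{psi}
|\Psi(t,x)|\lesssim\jb{x-te_1}^{-1}\mathbf 1_{\{|x-te_1|\le2T+1\}}.
\end{equation}

Next,
\[
\hat\Psi(0,\xi)=\frac{T\hat\theta(\xi)}{4i\jb{\xi}}\sum_{\mu,\nu=\pm1}\mu\,\hat\eta\big(T(\xi_1-\mu\jb{\xi}-\nu)\big).
\]
For $(\mu,\nu)=(1,-1)$, the argument of $\hat\eta$ vanishes when $\xi_1=|\xi'|^2/2$. Consider the set where $\frac14\le|\xi'|\le\frac12$ and $|\xi_1-|\xi'|^2/2|\le c/T$, with $c$ small. It has measure $\sim1/T$. On it $|\hat\theta|\gtrsim1$, the term $(1,-1)$ in the sum has size $\gtrsim1$, and the other three arguments have size $\gtrsim T$. Hence $\|\Psi(0)\|_{L^2}^2\gtrsim T$.

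We choose $(v_0,v_1)=w[0]-F^<[0]$, where
\[
w[0]=\Big(0,\ \eps T^{1/2}\frac{\Psi(0)}{\|\Psi(0)\|_{L^2}}\Big).
\]
By \eqref{rest}, $1+E(v_0,v_1)\lesssim\eps^2T$. Our assumption and \eqref{rest} show that \eqref{hyp} holds with $\cE\sim\eps^2T$.

\emph{Step 2: the nonlinear solution is also large on the tube.} Lemma \ref{mor} gives $\cM\lesssim\eps^2T$. By \eqref{hb} and \eqref{gm},
\[
H=\|h\|_{L^1L^2}\lesssim a(T\cM)^{1/2}+a^pT+N^{-8}\lesssim\Lambda\eps T^{1/2}.
\]
We use \eqref{psi} twice, first with \eqref{fl} for $\beta=-e_1$ and then with the definition of $\cM$:
\[
\iint w^2|\Psi|\lesssim\Lambda\eps^2T\log N,\qquad\iint|w|^{p+1}|\Psi|\lesssim\eps^2T .
\]
By H\"older's inequality,
\[
\iint|w|^p|\Psi|\lesssim(\Lambda\log N)^{\frac1{p-1}}\eps^2T\le\eps^{\frac1{2p-2}}(\log N)\,\eps T=o(\eps T).
\]
Also $\iint(|B|^p+|Z|^p)|\Psi|\lesssim a^pT=o(\eps T)$. Therefore
\[
\iint w\Theta=\int w_t(0)\Psi(0)\,dx-\iint G(u)\Psi\gtrsim\eps T,
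\]
and so $\int_\cT|w|\gtrsim\eps T$.

\emph{Step 3: the contradiction.} We have $\int_\cT w^2\lesssim\cM\lesssim\eps^2T$. By \eqref{zero} and the Cauchy--Schwarz inequality, the part of $\cT$ where $|B|\le\gamma a$ contributes $O(\gamma^{1/2}\eps T)$ to $\int_\cT|w|$. Fix $\gamma$ so small that the remaining part contributes $\gtrsim\eps T$. Since $p-1\geq1$, H\"older's inequality on that part and Lemma \ref{test} give
\[
a^2\eps^{p-1}T\lesssim\iint|w|^{p-1}B^2\lesssim a\eps T^{1/2}.
\]
This says that $\Lambda\eps^{p-2}=\eps^{-1/2}$ is bounded as $j\to\infty$, which is false.
\end{proof}

\end{document}
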